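\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Riemann Hypothesis for Weng's Zeta Functions of Every Rank over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge2$ the zeros of Weng's zeta function
$Z_{n,\QQ}(s)$, attached to semistable lattices of rank $n$, are simple and
lie on $\Re(s)=\frac12$. This function is the case $T=1$ of a family of
truncated Eisenstein periods $Z_n(T,s)$. In every rank the Riemann
hypothesis holds for $Z_n(T,s)$ if and only if $T\ge1$. For $n\ge3$ and
$T\ge1$ the zeros obey Gram's law without exception.
\end{abstract}
\maketitle

\section{Introduction}

Let $\zeta^*(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$. Weng's zeta function of
rank $n$ over $\QQ$ is defined for $\Re(s)>1$ by
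\[
Z_{n,\QQ}(s)=\frac n2\pi^{-\frac{ns}2}\Gamma\Big(\frac{ns}2\Big)
\int\Big(\sum_{x\in L\setminus0}\|x\|^{-ns}\Big)d\mu(L),
\]
where $L$ runs over the semistable lattices of rank $n$ and covolume one. It
continues meromorphically and is invariant under $s\mapsto1-s$. Lagarias and
Suzuki \cite[Theorem 1]{LS} proved the Riemann hypothesis for $n=2$, and Weng
conjectured it in general \cite{W1}. Our first result settles all ranks
$n\ge2$.

\begin{theorem}\label{t1}
For every $n\ge2$, all zeros of $Z_{n,\QQ}(s)$ are simple and lie on the line
$\Re(s)=\frac12$.
\end{theorem}

We next introduce a truncation parameter $T>0$. Let
$\alpha_1,\dots,\alpha_{n-1}$ be the simple roots of $SL(n)$, let $\rho$ be
half the sum of the positive roots, and put
\begin{equation}\label{period}
\omega(T,\lambda)=\sum_{w\in S_n}
\frac{T^{\langle w\lambda-\rho,\rho\rangle}}
{\prod_j\langle w\lambda-\rho,\alpha_j\rangle}
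\prod_{\alpha>0,\ w\alpha<0}
\frac{\zeta^*(\langle\lambda,\alpha\rangle)}{\zeta^*(\langle\lambda,\alpha\rangle+1)}.
\end{equation}
For large $T$ this is, up to a constant, the integral of the Borel Eisenstein
series truncated at $(\log T)\rho$; see \cite{JLR}. Take the residues along
$\langle\lambda-\rho,\alpha_j\rangle=0$ for $j\le n-2$, set
$\langle\lambda-\rho,\alpha_{n-1}\rangle=ns-n$, and define
\[
Z_n(T,s):=\zeta^*(2)\cdots\zeta^*(n-1)\,\zeta^*(ns)\,
\operatorname{Res}\omega(T,\lambda).
\]
By a theorem of Weng (\cite{W2}; see also \cite[\S1]{KKS}),
$Z_{n,\QQ}(s)$ is a nonzero constant multiple of $Z_n(1,s)$. In rank two,
$-2Z_2(T,s)$ is the truncation integral $I(T,s)$ of \cite{LS}.
Theorem~\ref{t1} is therefore contained in the following result, in which the
range of $T$ is best possible.

\begin{theorem}\label{t2}
Let $n\ge2$.

(1) If $T\ge1$, all zeros of $Z_n(T,s)$ are simple and lie on
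$\Re(s)=\frac12$.

(2) If $0<T<1$, then $Z_n(T,s)$ has zeros of arbitrarily large real part.
\end{theorem}

The zeros can be located one at a time. For $n\ge3$ put
\[
\theta(t)=\arg\zeta^*\Big(\frac n2+it\Big)+\frac{n-1}2\,t\log T,
\qquad\theta(0)=0,
\]
with the argument varying continuously. We call $t>0$ a {\em Gram point} of
index $k\ge1$ if $\theta(t)=k\pi$. Let $g_k$ be the least such point, and let
$g_0=0$.

\begin{theorem}\label{t3}
Let $n\ge3$ and $T\ge1$. For each $k\ge1$ the function $Z_n(T,s)$ has exactly
one zero with $g_{k-1}<n\Im(s)<g_k$. These zeros and their conjugates are all
of its zeros.
\end{theorem}

Here is the idea of the proof. The function $Z_n(T,s)$ is a sum of $n$ shifts
of $\zeta^*$, whose coefficients satisfy a recurrence in the rank. At a Gram
point the two outer shifts agree, and we compare the sum with the one in which
all shifts are replaced by this common value. The possible loss is a weighted
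sum of squares. The weights are ratios of semistable volumes, and a
differential equation controls their dependence on $T$. Ranks $n\ge27$ follow
from one closed estimate. The smaller ranks need finitely many evaluations of
explicit recursions, recorded in two tables. About the zeros of $\zeta^*(s)$
we use only that they lie in $0<\Re(s)<1$.

We turn to earlier work. The case $n=2$ of Theorem~\ref{t2}(1) is
\cite[Theorems 2 and 5]{LS}, and that paper also notes the failure for $T<1$,
by a method of Hejhal. For $T=1$, Suzuki \cite{Su} treated $n=3$ and Ki
\cite{Ki} treated $n=4,5$. For general $n$ and $T=1$ it was known that all but
finitely many zeros are simple and on the line. This is due to Weng, using
Ki's method, and Ki, Komori and Suzuki \cite{KKS} extended it to Chevalley
groups under a hypothesis on volumes. The remaining difficulty was thus the
low zeros. It is remarked in \cite[\S1]{KKS}, after Weng, that for $SL(3)$ the
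Riemann hypothesis may fail at a nonzero truncation point. By
Theorem~\ref{t2}, on the real line through $\rho$ it fails exactly on the
negative half.

Formula \eqref{Z} below is the analogue for $\QQ$ of a formula of Weng and
Zagier \cite{WZ} for curves over finite fields. Formula \eqref{beta} for the
semistable volumes goes back to Weng and to Kontsevich and Soibelman; see
\cite[\S1]{KKS}. Identities \eqref{frec} and \eqref{kdv} are power series
forms of the classical formulas for reflectionless potentials \cite{KM} and
their Korteweg--de Vries evolution.

The recurrences are derived in \S2. In \S3 we give a criterion for Gram's law
and show that this law implies the Riemann hypothesis. In \S4 we verify the
criterion. In \S5 we count the zeros and treat $T<1$. Some remarks follow in
\S6, and an appendix computes the residue of \eqref{period}.

\section{Recurrences in the Rank}

Throughout we write $u=ns$, $N=n-1$, $\tau=\frac12\log T$, and
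\[
\Lambda(u)=\zeta^*(u)e^{\tau u(u-1)},\qquad\xi(u)=u(u-1)\Lambda(u).
\]
Thus $\xi(u)=\xi(1-u)$ and $\xi(1)=1$. Put $v_1=1$ and
$v_k=\Lambda(2)\cdots\Lambda(k)$. Let $f_0=1$, and for $j\ge1$ define
\begin{align}
f_j(z)&=\sum\frac{(-1)^pv_{k_1}\cdots v_{k_p}}
{(z+k_1)(k_1+k_2)\cdots(k_{p-1}+k_p)},\notag\\
\beta_j&=\sum\frac{(-1)^{p-1}v_{k_1}\cdots v_{k_p}}
{(k_1+k_2)\cdots(k_{p-1}+k_p)},\qquad b_j=j\beta_j,\label{beta}
\end{align}
where the sums run over the compositions $j=k_1+\dots+k_p$. Then
\[
f_j(z)=-\sum_{k=1}^j\frac{v_kf_{j-k}(k)}{z+k},\qquad
\beta_j=\sum_{k=1}^jv_kf_{j-k}(k)=-\lim_{z\to\infty}zf_j(z).
\]
In the appendix we show that $Z_n(T,s)$ is a positive constant times
$e^{-\tau u(u-n)}Y_n(u)/(u(u-n))$, where
\begin{equation}\label{Z}
Y_n(u):=u(u-n)\sum_{j=0}^{N}f_j(u-j)\,\Lambda(u-j)\,f_{N-j}(1-u+j).
\end{equation}
Clearly $Y_n(u)=Y_n(n-u)$ and $Y_1=\xi$.

\begin{lemma}\label{l1}
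The function $Y_n$ is entire, and $Y_n(0)=Y_n(n)=b_n$. Moreover, with $k,m\ge1$,
\begin{align}
j(j+z)f_j(z)&=-\sum_{k=1}^jb_kf_{j-k}(z),\label{frec}\\
(n-1)Y_n(u)&=\sum_{k+m=n}b_k
\Big(\frac{Y_m(u)}{u-m}-\frac{Y_m(u-k)}{u-k}\Big),\label{Yrec}\\
\frac{d\beta_n}{d\tau}&=\frac{n^3-n}3\beta_n+\sum_{k+m=n}b_kb_m.\label{kdv}
\end{align}
Identity \eqref{Yrec} remains true if the factors $\Lambda(u-j)$ in \eqref{Z}
are replaced by $1$.
\end{lemma}

\begin{proof}
Let $h_j(z)$ be the difference of the two sides of \eqref{frec}, with $h_0=0$.
It vanishes at infinity. Its only possible poles are simple poles at $z=-k$,
$1\le k\le j$, with residue $-v_kh_{j-k}(k)$. Hence $h_j=0$ by induction.

Multiply the $j$-th term of \eqref{Z} by $n-1=j+(N-j)$, and apply \eqref{frec}
to $jf_j(u-j)$ and to $(N-j)f_{N-j}(1-u+j)$. The factor $j+z$ of \eqref{frec}
becomes $u$ in the first case and $n-u$ in the second. This gives
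\eqref{Yrec}, and no property of $\Lambda$ has been used.

The $j$-th summand in \eqref{Z} has residue $v_{n-j}f_j(n-j)$ at $u=n$, so
$Y_n(n)=b_n$. By induction, the residue of the right side of \eqref{Yrec} at
$u=m$ is $b_{n-m}b_m-b_mb_{n-m}=0$. Thus $Y_n$ is entire.

Finally $dv_k/d\tau=\frac13(k^3-k)v_k$. For a composition of $n$ with partial
sums $s_r$, the trapezoidal rule for $\int_0^nx(n-x)dx$ gives
\[
\frac13\Big(n^3-\sum k_r^3\Big)=\sum_{r<p}(k_r+k_{r+1})s_r(n-s_r).
\]
Inserting this in the derivative of \eqref{beta} yields \eqref{kdv}.
\end{proof}

Until the end of \S4 we take $T\ge1$. We shall prove by induction on $m\ge2$:

\smallskip
$(H_m)$ {\em For all $T\ge1$ we have $Y_m(\frac m2)>0$, and the zeros of $Y_m$
are simple and lie on $\Re(u)=\frac m2$.}
\smallskip

\noindent
Since $Y_2(u)=(\xi(u)-\xi(u-1))/(u-1)$ and $Y_2(1)=2\xi'(1)>0$, the case $m=2$
follows from \cite[Theorems 2 and 5]{LS}. {\em We fix $n\ge3$ and assume
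$(H_m)$ for $2\le m<n$.}

The function $Y_m(u)e^{-\tau u(u-m)}$ has order one. Its Hadamard product
shows that $Y_m$ is positive and strictly increasing on $[\frac m2,\infty)$
for $2\le m<n$. The same holds for $\xi$ on $[1,\infty)$. In particular
$\beta_1,\dots,\beta_N>0$. For $1\le j<k\le N$ we define
\begin{gather*}
w_{k,j}=\frac{\beta_j\beta_{k-j}}{\beta_k},\qquad r_k=w_{k,1},\qquad
y_k=\frac{\xi(k)-1}{k(k-1)},\\
\Omega_k=\frac12\sum_{j=1}^{k-1}w_{k,j},\qquad
\Sigma_k=\sum_{j=1}^{k-1}j(k-j)w_{k,j},
\end{gather*}
with $\Omega_1=\Sigma_1=0$. Writing $f_k(z)=-\beta_k\hat f_k(z)/(z+k)$, we
turn \eqref{frec} into
\begin{equation}\label{fhat}
\hat f_k(z)=1-\sum_{j=1}^{k-1}\frac{k-j}k\,w_{k,j}\frac{\hat f_j(z)}{z+j}.
\end{equation}
The coefficients $\frac{k-j}kw_{k,j}$ have sum $\Omega_k$.

\begin{lemma}\label{l2}
We have $Y_n(\frac n2)>0$. For $2\le k\le N$ and $j\le k/2$,
\begin{equation}\label{prod}
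r_k\le\frac1{y_k},\qquad
w_{k,j}\le\frac1{y_k}\prod_{l=2}^j\frac{\Lambda(l)}{y_{k+1-l}}.
\end{equation}
\end{lemma}

\begin{proof}
At $u=\frac n2$, the terms $(k,m)$ and $(m,k)$ of \eqref{Yrec} with $m<k$ add
up to
\[
\frac{4b_kb_m}{k-m}\Big(\frac{Y_m(n/2)}{Y_m(m)}-\frac{Y_k(n/2)}{Y_k(k)}\Big).
\]
The first quotient exceeds $1$ and the second is less than $1$. A term with
$k=m$ contributes $2b_mY_m'(m)>0$. So $Y_n(\frac n2)>0$.

Next, \eqref{Yrec} in rank $k$ at $u=k$ reads
\[
(k-1)b_k=\sum_{m<k}\beta_{k-m}\big(Y_m(k)-Y_m(m)\big).
\]
All terms are positive, and the term $m=1$ gives $r_k\le1/y_k$. By
\eqref{fhat} and induction, $\hat f_j(-k)\ge1$ for $j\le k$. Since
$\hat f_k(-k)=v_k/\beta_k$, we get $\beta_k\le v_k$. Now use
$w_{k,j}=\beta_jr_kr_{k-1}\cdots r_{k-j+1}$.
\end{proof}

\section{A Criterion for Gram's Law}

By {\em Gram's law} we mean that $(-1)^kY_n(\frac n2+it)>0$ at every Gram
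point $t$ of index $k$, or equivalently that $Y_n(u)/\Lambda(u)>0$ there.

We need two facts about $|\xi|$. First, by \cite[Theorem 4]{LS},
\begin{equation}\label{schur}
|\xi(z-1)|<|\xi(z)|\qquad(\Re(z)>1).
\end{equation}
Second, fix $t$ and put $h(v)=\log|\xi(\frac12+\sqrt v+it)|$. Then
\begin{equation}\label{conc}
\begin{gathered}
h\text{ is increasing and concave for }v\ge\tfrac12,\\
h(v)\le h(\tfrac12)\text{ for }0\le v\le\tfrac12.
\end{gathered}
\end{equation}
Indeed, up to constants, the exponential factor contributes $\tau v$ to $h$,
and two zeros $\frac12\pm d+i\gamma$ contribute
$\frac12\log((v+y^2-d^2)^2+4y^2d^2)$, where $y=t-\gamma$ and $d^2<\frac14$.
Each contribution satisfies \eqref{conc}.

\begin{lemma}\label{l3}
Gram's law implies $(H_n)$ and the conclusion of Theorem~\ref{t3}.
\end{lemma}

\begin{proof}
Put $Q(u)=\Lambda(n-u)/\Lambda(u)$. For $\Re(u)\ge\frac n2$ and $j\le N$ we
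have $|\xi(u-j)|\le|\xi(u)|$ by \eqref{conc}. Hence, as $|u|\to\infty$ in this
half-plane,
\begin{equation}\label{asym}
Y_n(u)=\beta_N\,u\,\Lambda(u)\big(1-Q(u)+O(|u|^{-1})\big).
\end{equation}
Let $k$ be large, and let $U$ be the least positive solution of
$\theta(U)=(k-\frac12)\pi$. Then $Q(\frac n2+iU)=-1$.

The function $\Im(\zeta^{*\prime}/\zeta^*)(\sigma+iU)$ is bounded for
$\sigma\ge\frac54$, uniformly in large $U$. The exponential factor of $Q$ has
constant argument on horizontal lines. So there is a fixed
$d\in(0,\frac14]$ with $\Re\,Q(\sigma+iU)<0$ for
$\frac n2\le\sigma\le\frac n2+d$. For $\Re(u)\ge\frac n2+d$ we have
$|\xi(n-u)|\le|\xi(u-2d)|$ by \eqref{conc}, and then $Q(u)\to0$ by Stirling's
formula and the Euler product.

Thus, for large $X$, the last factor in \eqref{asym} has positive real part on
the path from $X$ to $X+iU$ to $\frac n2+iU$, and equals $2+o(1)$ at its end.
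Along this path $\arg Y_n$ changes by $\theta(U)+\frac\pi2+o(1)$. The change
is a multiple of $\pi$, so it is $k\pi$. By symmetry $Y_n$ has exactly $2k$
zeros with $|\Im(u)|<U$, and $Y_n(\frac n2+iU)$ has sign $(-1)^k$.

By Lemma~\ref{l2} and Gram's law, $Y_n(\frac n2+it)$ alternates in sign at
$t=0,g_1,\dots,g_{k-1},U$. This accounts for all $2k$ zeros.
\end{proof}

For the rest of this section $t$ is a Gram point, $u=\frac n2+it$, and
$S_j=\Lambda(u-j)/\Lambda(u)$. Since $\Lambda(u)$ is real, $S_0=S_N=1$ and
$S_{N-j}=\overline{S_j}$.

\begin{lemma}\label{l4}
If $n\ge4$, then $|S_j|\le1$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
We may take $1\le j\le N/2$. Put $x=N/2$, $p=\frac n2-1$ and
$E=x^2-(x-j)^2$. Let $\vartheta(t)=\arg\xi(u)$, so that
$h'(x^2)=\vartheta'(t)/2x$. From \eqref{conc},
\[
\log\Big|\frac{\xi(u)}{\xi(u-j)}\Big|\ge
\big(x^2-\max\{(x-j)^2,\tfrac12\}\big)\frac{\vartheta'}{2x}
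\ge\frac{7E\vartheta'}{16x}.
\]
Let $q=x^2-\frac14\ge p^2$. The ratio $|u(u-1)|/|(u-j)(u-j-1)|$ is at most
$(t^2+q)/(t^2+q-E)$ if $j<x$, in which case $E\le q$. It is at most $1+E/t^2$
if $j=x$, in which case $E>q$. In both cases its logarithm is at most
$\frac Eq\log(1+q/t^2)\le\frac E{p^2}\log(1+p^2/t^2)$. It is therefore enough
to show that
\begin{equation}\label{need}
\frac{7\vartheta'}{16x}\ge\frac{\log(1+p^2/t^2)}{p^2}.
\end{equation}

Put $\varphi=\arctan(t/p)$. We claim that
$t\vartheta'\ge\vartheta\sin(2\varphi)/(2\varphi)$. This is clear for the part
$N\tau t$ of $\vartheta$. Two zeros $\frac n2-p_1\pm i\gamma$, where $p_1>p$,
contribute an angle $\alpha\in(0,2\varphi_1]$ given by
\[
\cot\alpha=\cot2\varphi_1+c\cot\varphi_1,\qquad
\varphi_1=\arctan\frac t{p_1}<\varphi,\qquad c=\frac{\gamma^2}{2p_1^2}.
\]
The function $G(\alpha)=\alpha/\sin^2\alpha-\cot\alpha$ is positive and
increasing on $(0,\pi)$. Differentiation gives
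\[
\frac{\varphi_1}{\sin^2\alpha}\frac{d\alpha}{d\varphi_1}
=G(2\varphi_1)+cG(\varphi_1)+\cot\alpha\ge\frac\alpha{\sin^2\alpha}.
\]
So $t\,d\alpha/dt\ge\alpha\sin(2\varphi_1)/(2\varphi_1)$, and the claim
follows by summation.

At a Gram point $\vartheta\ge\pi+\arg u+\arg(u-1)\ge\pi+\frac32\varphi$. Also
$p/x\ge\frac23$. Hence \eqref{need} follows from
\[
\frac7{24}\Big(\frac\pi\varphi+\frac32\Big)\ge
\frac{-2\log\sin\varphi}{\cos^2\varphi}\qquad(0<\varphi<\tfrac\pi2).
\]
For $\varphi\le\frac14$ the right side is at most $0.8/\varphi$. For
$\varphi\ge\frac14$ it is at most $1/\sin\varphi\le1/\varphi+0.232\varphi$.
Both bounds suffice.
\end{proof}

Put $\delta(c)=\min\{1,|c|/t\}$. Define
\begin{align}
F_k&=1+\frac1t\sum_{j=1}^{k-1}\frac{k-j}k\,w_{k,j}F_j,\qquad
E_k=F_k-1-\frac{\Omega_k}t,\label{F}\\
\epsilon_k&=\frac1t\sum_{m=2}^{k-1}\frac{m(k-m)}{k(k-1)}\,w_{k-1,m-1}
\big(\delta(2m-k)+2\epsilon_m\big)\qquad(k\ne4),\label{eps}
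\end{align}
and $\epsilon_4=r_3\delta(2)/4t$. Thus $F_1=1$ and $\epsilon_2=0$. For $j+k=N$
and $1\le j<k$, put
\[
\Delta_j=\frac{\max\{\Omega_j,\Omega_k\}
-(1-\delta(k-2))\min\{\Omega_j,\Omega_k\}}t+E_j+E_k.
\]

\begin{theorem}\label{t4}
Let $n\ge4$. Then $Y_n(u)/\Lambda(u)>0$ provided that
\[
C_n:=\epsilon_n+\frac1n\sum_{1\le j<N/2}w_{N,j}\Delta_j^2<1.
\]
\end{theorem}

\begin{proof}
For $m\ge2$ let $m\beta_{m-1}\chi_m$ be the function obtained from $Y_m$ on
replacing the factors $\Lambda(u-j)$ by $1$. Put $\phi_j=\hat f_j(u-j)$. On
the critical line we have $u(u-n)=-|u|^2$ and
$f_{N-j}(1-u+j)=\overline{f_{N-j}(u-N+j)}$. Subtracting the two versions of
\eqref{Z}, we obtain
\begin{equation}\label{main}
\frac{Y_n(u)}{\beta_N\Lambda(u)}=n\chi_n(u)+
\sum_{j=1}^{N-1}w_{N,j}\,\phi_j\overline{\phi_{N-j}}\,(1-S_j).
\end{equation}

By the last assertion of Lemma~\ref{l1},
\[
\chi_k(z)=1+\sum_{m=2}^{k-1}\frac{m(k-m)}{k(k-1)}w_{k-1,m-1}
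\Big(\frac{\chi_m(z)}{z-m}-\frac{\chi_m(z-k+m)}{z-k+m}\Big).
\]
In particular $\chi_2=1$, and
\begin{equation}\label{chi}
\chi_3=1+\frac{r_2}{3(z-1)(z-2)},\qquad
\chi_4=1+\frac{r_3}4\Big(\frac1{z-3}-\frac1{z-1}\Big).
\end{equation}
For $\Im(z)=t$ and real $c$, the points $t/(z-c)$ lie on a circle of diameter
$1$ through $0$. Those belonging to $c$ and $c'$ are at distance at most
$\delta(c-c')$. Induction gives $|\chi_k(z)-1|\le\epsilon_k$ on the whole line
$\Im(z)=t$.

By \eqref{fhat}, $|\hat f_k(z)|\le F_k$ on that line. For $k\ge2$ it also gives
\begin{equation}\label{first}
\Big|\phi_k-1-\frac{\Omega_k}tz_k\Big|\le E_k,
\end{equation}
where $z_k$ is a convex combination of the points $-t/(u-c)$, $1\le c\le k-1$.
Hence $|\phi_j-\phi_{N-j}|\le\Delta_j$.

By Lemma~\ref{l4}, a term of \eqref{main} with $j=N/2$ is nonnegative. For
$j<k=N-j$, the terms $j$ and $k$ add up to $w_{N,j}$ times
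\[
2\Re\big(\phi_j\bar\phi_k(1-S_j)\big)\ge
2\Re(\phi_j\bar\phi_k)-2|\phi_j\phi_k|\ge-|\phi_j-\phi_k|^2.
\]
So \eqref{main} is at least $n(1-C_n)$.
\end{proof}

For small $n$ and $\tau$ we must also use the argument of $S_1$.

\begin{lemma}\label{l5}
Let $4\le n\le11$, $t\ge10$ and $\tau t\le1$. Suppose that
$0\le\arg\phi_{N-1}\le A_n$, where $A_4=\arctan\frac43$,
$A_5=\arctan\frac{24}7$, and $A_n=\frac\pi2$ for $n\ge6$. Then in
Theorem~\ref{t4} we may replace $\Delta_1^2$ by $0$ if $n\ge6$, and by
$2(n-2)F_{N-1}/t^2$ if $n=4,5$.
\end{lemma}

\begin{proof}
Let $z=\sigma+it$ with $3\le\sigma\le6$, and consider
$\arg(\Lambda(z)/\Lambda(z-1))$. The gamma factors contribute between
$\frac12\arg z>0.5$ and $\frac\pi4$. The zeta factors contribute at most
$\log(\zeta(2)/\zeta(3))<0.314$ in absolute value. The exponential contributes
$2\tau t$. Hence
\begin{equation}\label{phase}
-3.1\le\arg\frac{\Lambda(z-1)}{\Lambda(z)}\le-0.18.
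\end{equation}
For $n\ge6$, this and Lemma~\ref{l4} put $1-S_1$ in the first quadrant, so
$\Re(\bar\phi_{N-1}(1-S_1))\ge0$.

Let $n=4$ or $5$. Put $\psi=\arg\frac u{u-2}$ and
$H(z)=1-e^{i\psi}\xi(z-1)/\xi(z)$. By \eqref{schur}, $H$ maps $\Re(z)>1$ into
the right half-plane. Since $|\psi-\arg\frac{3+it}{1+it}|<0.01$, \eqref{phase}
gives $\arg H(3+it)\ge0$. If $\arg H(u)=-\alpha<0$, the Schwarz--Pick lemma
yields
\[
\sec\alpha+\tan\alpha\le\frac4{n-2},
\]
that is, $\alpha\le\frac\pi2-A_n$. So $\Re(\bar\phi_{N-1}H(u))\ge0$ in every
case. Finally,
\[
|H(u)-(1-S_1)|\le\Big|\frac u{u-2}\Big|-1\le\frac{n-2}{t^2}.\qedhere
\]
\end{proof}

For large $n$ we use closed bounds.

\begin{lemma}\label{l6}
If $\Omega_k\le at$ for all $k\le N$, then
\[
F_k\le1+\frac{\Omega_k}t\cdot\frac{e^a-1}a\le e^a,\qquad
C_n\le\Omega_N\,e^{2a}\Big(\frac n{2Nt}+\frac4n\Big).
\]
\end{lemma}

\begin{proof}
Let $\beta(X)=\sum\beta_kX^k$ and $B(X)=\sum b_kX^k$, modulo $X^n$. By
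\eqref{F}, the coefficient of $X^k$ in $Be^{\beta/t}$ is $b_kF_k$. In $B\beta$
it is $b_k\Omega_k$. So, coefficientwise, $B\beta\le atB$ and
$B\beta^r\le(at)^{r-1}B\beta$. This gives the first bound.

By induction, $1+2\epsilon_m$ is at most the number $F_{m-1}$ formed with
$t/2$ in place of $t$, and so at most $e^{2a}$. Hence
$\epsilon_n\le n\Omega_Ne^{2a}/(2Nt)$. Also $\Delta_j\le2e^a$.
\end{proof}

\section{Proof of Theorems \ref{t2}(1) and \ref{t3}}

By Lemma~\ref{l3} it remains to prove Gram's law. We first bound the weights
for all $\tau\ge0$. A superscript $0$ denotes the value at $\tau=0$, and we put
\[
\kappa=1+43\tau.
\]
The numbers $\beta_k^0$ are computed from $\zeta^*(2),\dots,\zeta^*(k)$ by
\eqref{frec} and $\beta_k=\sum v_lf_{k-l}(l)$. There is some cancellation, so
one should carry about ten digits. The resulting $r_k^0$, $\Omega_k^0$ and
$\Sigma_k^0$ are shown, rounded, in Table~\ref{tab1}. The other columns are
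used in Lemma~\ref{l7}.

\begin{table}[htbp]
\centering
\begin{tabular}{|r|c|c|c||c|c|c|c|}
\hline
$k$&$r_k^0$&$\Omega_k^0$&$\Sigma_k^0$&$\mu_k^-$&$\mu_k^+$&$\tau_k$&$\Omega_k^-$\\
\hline
2&42.375&21.19&42.4&1&2&0.12&20.8\\
3&21.346&21.35&85.4&3&8&0.12&20.1\\
4&15.578&19.50&124.9&8&16&0.12&17.5\\
5&12.803&17.51&158.9&16&27&0.07&14.9\\
6&11.058&15.62&186.0&27&42&0.06&12.4\\
7&9.765&13.84&204.8&43&59&0.045&10.4\\
8&8.691&12.16&214.5&65&82&0.035&8.5\\
9&7.722&10.54&214.6&94&111&0.025&6.9\\
10&6.795&8.99&205.1&120&149&0.015&\\
11&5.874&7.49&187.1&160&198&0.009&\\
12&4.948&6.07&162.5&200&&0.003&\\
\hline
\end{tabular}
\smallskip
\caption{Weights at $T=1$, and comparison constants}\label{tab1}
\end{table}

Put $\bar r_k=r_k^0$ for $k\le12$, and $\bar r_k=1/y_k^0$ for $k\ge13$. For
$k\le25$ and $j\le k/2$ define
\[
\bar w_{k,j}=\bar w_{k,k-j}=\beta_j^0\,\bar r_k\bar r_{k-1}\cdots\bar r_{k-j+1}.
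\]
By Lemma~\ref{l2}, $w^0_{k,j}\le\bar w_{k,j}$, with equality for $k\le12$.

\begin{lemma}\label{l7}
Let $2\le k\le N$ and $\tau\ge0$.

(a) If $k\le25$, then $\kappa w_{k,j}\le\bar w_{k,j}$.

(b) If $k\le9$ and $\tau\le0.008$, then $\kappa\Omega_k\ge\Omega_k^-$.

(c) If $k\ge26$, or if $k\ge9$ and $\tau\ge0.12$, then
$\Omega_k\le2/\Lambda(k)$.

In particular $\kappa\Omega_k\le21.35$ for all $k\le N$.
\end{lemma}

\begin{proof}
We compare $\beta_k$ with $\beta_k^\pm=\beta_k^0\kappa^{k-1}e^{\mu_k^\pm\tau}$,
where $\mu_1^\pm=0$. When $\beta^\pm$ is substituted in \eqref{kdv}, the right
side minus the left side is $\beta_k^\pm\Phi_k^\pm/\kappa$, where
\begin{multline*}
\Phi_k^\pm(\tau)=\sum_{j=1}^{k-1}j(k-j)w_{k,j}^0\,
e^{-(\mu_k^\pm-\mu_j^\pm-\mu_{k-j}^\pm)\tau}\\
+\Big(\frac{k^3-k}3-\mu_k^\pm\Big)\kappa-43(k-1).
\end{multline*}
These functions are convex. For $k\le11$ one finds that $\Phi_k^+$ is negative
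at $0$ and at $\tau_{k+1}$, hence between them. The minimum of $\Phi_k^-$ on
$\tau\ge0$ exceeds $0.3$ for $k=2$, and exceeds $2$ for $3\le k\le12$. Now
\eqref{kdv} is linear in its top unknown and increasing in the others, and the
$\tau_k$ are nonincreasing. By induction, $\beta_k\ge\beta_k^-$ for all
$\tau\ge0$, and $\beta_k\le\beta_k^+$ for $\tau\le\tau_{k+1}$.

The resulting bound $w_{k,j}\ge\beta_j^-\beta_{k-j}^-/\beta_k^+$ gives (b).
Table~\ref{tab1} shows that $\mu_k^-\ge\mu_j^++\mu_{k-j}^+$. So (a) holds for
$k\le12$ and $\tau\le\tau_k$. It also holds for $k\ge13$ and
$\tau=\tau_k:=0$.

To pass beyond $\tau_k$ we use induction on $k$. Put $l=k-j$ and
$W=\kappa w_{k,j}$. Let $c=2$ if $j\ne l$, and $c=1$ if $j=l$. Let
$\bar\Sigma$ be $\Sigma$ formed with $\bar w$. From \eqref{kdv},
\begin{align*}
\frac{d\log W}{d\tau}&=\frac{43}\kappa-jkl+\Sigma_j+\Sigma_l-\Sigma_k\\
&\le-jkl+\frac{43+\bar\Sigma_j+\bar\Sigma_l-cjlW}\kappa.
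\end{align*}
The $\tau_k$ were chosen so that
\[
jkl(1+43\tau_k)\ge43+\bar\Sigma_j+\bar\Sigma_l-cjl\,\bar w_{k,j}.
\]
(To check this for $k\ge13$, note that $\bar\Sigma_{13}<206$,
$\bar\Sigma_m<165$ for $m\ge14$, $\bar r_{13}>6.1$ and $\bar r_{14}>4.2$.)
Thus for $\tau\ge\tau_k$ the function $W$ cannot increase while
$W\ge\bar w_{k,j}$. This proves (a).

For (c) we use \eqref{prod}, in which every factor decreases with $\tau$. In
both stated ranges $1/y_k\le1.01/\Lambda(k)$, the factor with $l=2$ is less
than $\frac18$, and the later factors are less than $\frac45$. Summing over
$j\le k/2$ gives (c).
\end{proof}

We next bound the Gram points from below. Let $\theta_\infty(t)$ be the
argument of $\pi^{-u/2}\Gamma(\frac u2)$ at $u=\frac n2+it$. It is convex for
$t\ge0$ and vanishes at $0$, and
\[
\theta(t)\le\Theta(t,\tau):=\theta_\infty(t)+N\tau t+\log\zeta(\tfrac n2).
\]
So if $\Theta(t_1,\tau)<\pi$, every Gram point exceeds $t_1$. Moreover
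$\Theta(t_0/\kappa,\tau)$ is a convex function of $1/\kappa$, because
$\tau/\kappa=(1-1/\kappa)/43$. Hence
\begin{equation}\label{ends}
\begin{gathered}
\text{if }\Theta(t_0/\kappa,\tau)<\pi\text{ at }\tau=\tau'\text{ and }\tau=\tau'',\\
\text{then }\kappa t\ge t_0\text{ at all Gram points for }\tau'\le\tau\le\tau''.
\end{gathered}
\end{equation}
The left half of Table~\ref{tab2} lists numbers $t(\tau)$ with
$\Theta(t(\tau),\tau)<\pi$.

\begin{table}[htbp]
\centering
\begin{tabular}{|r|cccc|llll|}
\hline
$n$&$t(0)$&$t(0.008)$&$t(0.03)$&$t(0.12)$&$J_1$&$J_2$&$J_3$&$J_4$\\
\hline
4&20&19&17&11&$0.2^*$&$0.2^*$&0.8&0.5\\
5&20&19&16&9&$0.3^*$&$0.3^*$&0.8&0.9\\
6&19.5&18&15&7.5&$0.4^*$&$0.9^*$&0.9&0.9\\
7&19&17.5&14&6&$0.5^*$&$0.7^*$&0.7&0.5\\
8&18.5&16.8&12.7&4.9&$0.9^*$&$0.9^*$&0.8&0.2\\
9&18&15.9&11.6&4&$0.8^*$&$0.8^*$&0.8&0.1\\
10&17.3&15.1&10.5&3.3&$0.8^*$&$0.7^*$&0.9&\\
11&16.7&14.2&9.4&2.8&$0.7^*$&0.9&0.8&\\
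12&16.1&13.4&8.5&2.5&0.9&0.7&0.7&\\
13&15.5&12.6&7.6&2.2&0.7&0.5&0.6&\\
14&14.8&11.8&6.8&2&0.7&0.6&0.6&\\
15&14.2&11&6.2&1.8&0.6&0.5&0.6&\\
\hline
\end{tabular}
\smallskip
\caption{Lower bounds for Gram points, and upper bounds for $C_n$}\label{tab2}
\end{table}

Now let $t$ be a Gram point. There are four cases.

\medskip
\noindent{\bf Case 1: $n=3$.} Put $R=t^2+\frac14$. By \eqref{schur},
$|S_1|\le|u/(u-2)|\le1+1/R$. So \eqref{main} and \eqref{chi} give
\[
\frac{Y_3(u)}{\Lambda(u)}=3\beta_2-\frac1R+1-S_1\ge\frac32(\xi(2)-1)-\frac2R.
\]
Here $\xi(2)-1\ge0.047+2\tau$, so the right side is positive for $t\ge6$. If
$t<6$, then $\theta_\infty(t)<0$. Hence
$2\tau t\ge\pi-\log\zeta(\frac32)>2$, so $2\tau>2/t\ge2/R$, and it is again
positive.

\medskip
\noindent{\bf Case 2: $n\ge27$, or $n\ge10$ and $\tau\ge0.12$.} Put
$L=\frac12\log(\max\{n,27\}/12)$, so that $L>0.4$. Then
\[
\pi/t\le N\tau+L.
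\]
This is trivial for $t\ge8$. For $t<8$ it follows from
$|\arg\zeta(u)|\le t|\frac{\zeta'}\zeta(\frac n2)|$, the bound
$\theta_\infty(t)/t\le\theta_\infty(8)/8$, and Stirling's formula. By
Lemmas~\ref{l6} and~\ref{l7},
\[
C_n\le\frac{2}{\zeta^*(N)}
\exp\Big(\frac{13.6(N\tau+L)}\kappa-N(N-1)\tau\Big)
\Big(0.18(N\tau+L)+\frac4n\Big).
\]
For $n\ge27$ we replace $\kappa$ by $1$. The bound then decreases in $\tau$.
At $\tau=0$ it is less than $0.7$ for $n=27$, and it decreases in $n$ because
$\zeta^*(N+1)/\zeta^*(N)>2$.

For $10\le n\le26$ and $\tau\ge0.12$, the first term in the exponential is at
most $0.32N+0.9$, and $\zeta^*(N)>0.06$. The resulting bound is largest at
$N=9$, $\tau=0.12$, where it is less than $0.2$.

\medskip
In the last two cases we work on an interval $\tau'\le\tau\le\tau''$ on which
$\kappa t\ge t_0$ and $t\ge t_1$. The quantities $F_k$, $E_k$ and $\epsilon_k$
are polynomials with nonnegative coefficients in the numbers $w_{k,j}/t$ and
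$\delta(c)$. Hence one numerical bound for $C_n$, valid on the whole interval
and at all Gram points, results from the following substitutions.
\begin{itemize}
\item Replace $w_{k,j}/t$ by $\bar w_{k,j}/t_0$, and $\delta(c)$ by
$\min\{1,|c|/t_1\}$. If no $t_1$ is given, replace $\delta(c)$ by $1$.
\item In $\Delta_j$, replace $\min\{\Omega_j,\Omega_k\}/t$ by
$\min\{\Omega_j^-,\Omega_k^-\}/t_0$ if Lemma~\ref{l7}(b) applies, and by $0$
otherwise.
\item Replace the outer factor $w_{N,j}$ by $\bar w_{N,j}/(1+43\tau')$.
\end{itemize}
(For the second rule, first bound the numerator of $\Delta_j$ by a nonnegative
constant divided by $\kappa$, and then use $\kappa t\ge t_0$.)

\medskip
\noindent{\bf Case 3: $16\le n\le26$ and $\tau\le0.12$.} By \eqref{ends} we
may take $t_0=9$ for $n=16,17$, which gives $C_n<0.8$. We may take $t_0=5.6$
for $18\le n\le26$, which gives $C_n<0.3$.

\medskip
\noindent{\bf Case 4: $4\le n\le15$, outside Case 2.} We use the intervals
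\[
J_1=[0,0.008],\quad J_2=[0.008,0.03],\quad J_3=[0.03,0.12],\quad
J_4=[0.12,\infty).
\]
On the first three, \eqref{ends} allows $t_1=t(\tau'')$ and
\[
t_0=\min\{(1+43\tau')t(\tau'),\ (1+43\tau'')t(\tau'')\}.
\]
On $J_4$ the same convexity argument, with $1/\kappa\to0$, allows
$t_0=(135-43\log\zeta(\frac n2))/N$. For $k\ge5$ the product of $\kappa$ and
the bound \eqref{prod} decreases on $J_4$. There we use its value at
$\tau=0.12$ in place of $\bar w_{k,j}$ whenever it is smaller.

The resulting bounds, rounded up, form the right half of Table~\ref{tab2}. In
the starred entries $\Delta_1^2$ is replaced as in Lemma~\ref{l5}. For
example, take $n=8$ on $J_2$, which is the tightest entry. Here $t_0>22.57$
and $t_1=12.7$, and we find $E_3<0.297$, $E_4<0.378$, $E_5<0.363$ and
$\epsilon_8<0.093$. Thus
\[
C_8<0.093+\frac{2.55\,(1.302)^2+1.53\,(1.621)^2}{8\cdot1.344}<0.87.
\]

It remains to justify the starred entries, for which $\tau\le0.03$ and
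$t\ge10$. If $\tau t>1$, we may take $t_1=33$ and $t_0=76$. This gives
$C_n<0.5$ without Lemma~\ref{l5}.

If $\tau t\le1$, we must check the hypothesis on $\phi_k$, where $k=N-1$. Put
$\eta=(\frac n2-1)/t_1$. By \eqref{first},
\[
\Re\,\phi_k\ge1-\frac{\eta\Omega_k}t-E_k,\qquad
\frac{\Omega_k}{t(1+\eta^2)}-E_k\le\Im\,\phi_k\le\frac{\Omega_k}t+E_k.
\]
The first inequality gives $\Re\,\phi_k>0.3$ in all starred entries.

On $J_1$, let $\bar E_k$ be the computed bound for $E_k$, so that
$\kappa tE_k\le t_0\bar E_k$. One finds $(1+\eta^2)t_0\bar E_k<\Omega_k^-$; the
closest case is $n=11$, where the left side is less than $5.8$. So
$\Im\,\phi_k>0$.

On $J_2$ we have $\eta<0.39$, and Lemma~\ref{l6} applies with $a=1.06$. It
gives $E_k\le0.79\,\Omega_k/t$, and again $\Im\,\phi_k>0$.

Finally, $\Im\,\phi_k/\Re\,\phi_k$ is less than $1.2$ for $n=4$, and less than
$2.8$ for $n=5$. So Lemma~\ref{l5} applies.

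\medskip
This proves Gram's law in rank $n$ for all $T\ge1$. By Lemma~\ref{l3} the
induction is complete, and Theorems~\ref{t2}(1) and~\ref{t3} follow. So does
Theorem~\ref{t1}. \qed

\section{Distribution of Zeros}

For $n\ge3$ the function $\theta$ differs from a convex function by a bounded
amount. By Theorem~\ref{t3} and Stirling's formula, for fixed $n\ge3$ and
$T\ge1$ the number of zeros of $Z_n(T,s)$ with $|\Im(s)|\le U$ is therefore
\[
\frac{nU}\pi\log\frac{nU}{2\pi e}+\frac{n(n-1)}\pi(\log T)\,U+O(1).
\]
For $T<1$ infinitely many zeros leave the line, along logarithmic curves.

\begin{proof}[Proof of Theorem~\ref{t2}(2)]
No $f_j$ vanishes identically, since for $j\ge1$ its residue at $-j$ is
$-v_j$. So the rational coefficient of $\Lambda(u-j)$ in \eqref{Z} is
asymptotic to a nonzero multiple of $u^{-d_j}$, for some integer $d_j$, and
$d_0=d_N$. Put $e_j=d_j+\frac j2$. As $\Re(u)\to\infty$, Stirling's formula
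gives
\[
\frac{Y_n(u)}{\Lambda(u)}=\sum_{j=0}^Nc_ju^{-e_j}T^{-ju}(1+o(1)),\qquad c_j\ne0.
\]
Let $\alpha=\max_{j<N}(e_N-e_j)/(N-j)\ge\frac12$, and put
$z=T^{-u}u^{-\alpha}$. While $z$ stays bounded,
\[
u^{e_N-\alpha N}Y_n(u)/\Lambda(u)=P(z)+o(1),
\]
where $P$ is a polynomial with at least two terms. Let $z_0\ne0$ be a root of
$P$. For large $k$ the equation
\[
u\log(1/T)-\alpha\log u=\log z_0+2\pi ik
\]
has a solution $u_k$ with $\Re(u_k)\sim\alpha\log k/\log(1/T)$. At $u=u_k+v$,
$|v|\le1$, the normalized function above tends uniformly to $P(z_0T^{-v})$. By
Hurwitz's theorem $Y_n$ has a zero at $u_k+o(1)$.
\end{proof}

\section{Concluding Remarks}

In rank two the Riemann hypothesis follows from \eqref{schur} alone. Our proof
in higher rank also uses the Euler product and the actual sizes of the
semistable volumes, and it has least room near $n=8$. It would be interesting
to find a geometric reason for the positivity of \eqref{main}.

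For $n=2$ the positive ordinates decrease as $T$ increases
\cite[Theorem 5]{LS}. The Gram points $g_k$ do so in every rank, but we have
not proved this for the zeros themselves when $n\ge3$.

\section{Appendix: The residue of the period}

We derive \eqref{Z}, following the computation of \cite{WZ} for curves. We
have $\Lambda(x)/\Lambda(x+1)=T^{-x}\zeta^*(x)/\zeta^*(x+1)$, and
$\langle\lambda-w\lambda,\rho\rangle$ is the sum of
$\langle\lambda,\alpha\rangle$ over the roots inverted by $w$. So
\eqref{period} equals $T^{\langle\lambda-\rho,\rho\rangle}$ times the same sum
with $\zeta^*$ replaced by $\Lambda$ and the power of $T$ omitted.

Regard $w$ as an ordering of $1,\dots,n$. Each pair of neighbours $a,b$, in
that order, contributes $1/(\lambda_a-\lambda_b-1)$. Each inverted pair $a<b$
contributes $\Lambda(\lambda_a-\lambda_b)/\Lambda(\lambda_a-\lambda_b+1)$. The
residue is taken at $\lambda_a-\lambda_n=u-a$, $a<n$. An ordering contributes
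only if, for every $a\le n-2$, the entry $a+1$ either follows $a$ immediately
or precedes it. Thus $1,\dots,N$ are cut into runs of consecutive integers,
the runs are written in reverse order, and $n$ is placed between two runs or
at an end. Let $1,\dots,j$ be the entries after $n$.

The inversions involving $n$ give $\Lambda(u-j)/\Lambda(u)$. The other
inversions give $v_N^{-1}\prod v_k$, the product being over the lengths of the
runs. Adjacent runs of lengths $k,k'$ give $-1/(k+k')$. A run of length $k$
gives $-1/(u-j+k)$ if it stands just after $n$, and $-1/(1-u+j+k)$ if it
stands just before $n$. Summing over the runs produces
$f_j(u-j)f_{N-j}(1-u+j)$.

Since $\langle\lambda-\rho,\rho\rangle=N(u-n)/2$, we conclude that
\[
Z_n(T,s)=\frac{v_N^0}{v_N}\,e^{-\tau nN}\,e^{-\tau u(u-n)}\frac{Y_n(u)}{u(u-n)}.
\]

\end{document}
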